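\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\spt}{\mathrm{sp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
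\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\veps}{\varepsilon}

\title{Higher stationary reflections at small alephs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative to supercompact cardinals, it is shown consistent that the first non-isolated points of the derived topologies $\tau_2,\tau_3,\tau_4,\ldots$ on the ordinals are $\aleph_{\omega+1},\aleph_{\omega^{\omega}+1},\aleph_{\omega^{\omega^{\omega}}+1},\ldots$, the least values that {\sf ZFC} allows.
\end{abstract}

\section{Introduction}

Any two stationary subsets of a weakly compact cardinal reflect at a common point. This is the first in a sequence of reflection properties which arose in the topological semantics of provability logic \cite{BG14}. We begin with their definition.

Let $\tau_0$ be the order topology on the ordinals. Given $\tau_n$, let $d_nA$ be the set of $\tau_n$-limit points of $A$, and let $\tau_{n+1}$ be generated by $\tau_n$ together with all the sets $d_nA$. Initial segments are open, so one may work inside any large enough ordinal. The operator $d_1$ is the Mahlo operation:
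\[
\alpha\in d_1A\ \Leftrightarrow\ \cf(\alpha)>\omega\mbox{ and $A\cap\alpha$ is stationary in }\alpha .
\]
Call $\alpha$ a \emph{$\tau_n$-limit} if it is not isolated in $\tau_n$. A $\tau_n$-limit $\alpha$ is a $\tau_{n+1}$-limit iff, whenever $\alpha\in d_nS\cap d_nT$, the set $d_nS\cap d_nT$ has an element below $\alpha$ \cite{BG14,Bag}. Thus $\tau_2$-limits reflect pairs of stationary sets, $\tau_3$-limits reflect pairs of sets that catch such reflection points, and so on. The $\tau_n$-limits are the \emph{$n$-simultaneously stationary} ordinals of Bagaria \cite{Bag}.

For $n\geq1$ every $\Pi^1_n$-indescribable cardinal is a $\tau_{n+1}$-limit, and in $L$ the converse holds for regular cardinals \cite{BMS,Bag}; see also \cite{BW}. Outside $L$ the first step can be taken very low.

\begin{theorem}\label{th:magidor}{\rm (Magidor \cite{Mag82}; cf.\ \cite{CFM,BG14}.)}
If it is consistent that there are infinitely many supercompact cardinals, then it is consistent that $\aleph_{\omega+1}$ is the least $\tau_2$-limit.
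\end{theorem}

Several constructions separate the higher levels from indescribability. Bagaria, Magidor and Mancilla \cite{BMM} force the non-simultaneous form of $(n+1)$-stationarity from less than a $\Pi^1_n$-indescribable cardinal. Benhamou and Zhang \cite{BZ} obtain a diagonal form, for all $n$, at a cardinal which is not weakly compact. Golshani \cite{Gol} analyses all the $\tau_n$ at Mahlo cardinals under full reflection. The cardinals produced in these works are weakly inaccessible. As far as we know, it has been open whether a successor cardinal can be even a $\tau_3$-limit.

The problem we consider is this: how small can the least $\tau_n$-limit be? We answer it for all $n$ at once. In particular $\aleph_{\omega^\omega+1}$ can be a $\tau_3$-limit, and $\aleph_{\veps_0+1}$ can be a $\tau_n$-limit for every $n$. No smaller cardinals can have these properties.

The idea is taken from Arai \cite{Arai}. He shows that the $\Pi_{N+1}$-consequences of $\Pi_{N+1}$-reflection over Kripke--Platek set theory already follow from iterations of the lower, $\Pi_N$-recursively Mahlo operation along towers of $\omega$-powers. In his proof each use of the higher reflection is met by passing to a smaller structure of lower Mahlo degree. The arithmetical ancestor of this result is due to Schmerl \cite{Sch}. We turn the reduction into a construction. An ordinal of cofinality $\aleph_{\sigma+1}$, with $\sigma$ a countable limit, survives $\sigma$ iterations of $d_1$. When $\sigma$ is a tower of $\omega$-powers, we arrange that any finitely many demands of higher reflection are met at a smaller ordinal of suitable degree. An ultrafilter then collects these finite solutions. Cantor--Bendixson ranks play the part of the heights of derivations, and forcing replaces cut elimination.

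\section{Least limit points}\label{sect:main}

Let $\cl_nA=A\cup d_nA$. Each $\tau_n$ is scattered and Hausdorff, so $d_nd_nA\subseteq d_nA$. From the definition of $\tau_{n+1}$ we have
\begin{equation}\label{eq:succ}
\alpha\in d_{n+1}A\ \Leftrightarrow\ \alpha\in d_n\Bigl(A\cap\bigcap_{i<k}d_nS_i\Bigr)\mbox{ whenever $k<\omega$ and }\alpha\in\bigcap_{i<k}d_nS_i .
\end{equation}
Let $\rk_n(\alpha)$ be the Cantor--Bendixson rank of $\alpha$ in $\tau_n$. Every $\tau_n$-neighbourhood of $\alpha$ has points of each smaller rank, and some neighbourhood has no other points besides $\alpha$. The set $\{\alpha:\rk_n(\alpha)>\beta\}$ is $\tau_{n+1}$-open. For countable $\sigma$ we have $\rk_1(\alpha)=1+\sigma$ iff $\cf(\alpha)=\aleph_{\sigma+1}$.

Let $\ell(0)=0$ and $\ell(\gamma+\omega^\beta)=\beta$. Let $\omega_0(\alpha)=\alpha$ and $\omega_{n+1}(\alpha)=\omega^{\omega_n(\alpha)}$.

Suppose $\cf(\delta)=\lambda>\omega$. A \emph{ladder} for $\delta$ is an increasing continuous map $c:\lambda+1\to\delta+1$ such that $c(\lambda)=\delta$, and $c(i)$ is a successor for each non-limit $i$.

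\begin{proposition}\label{prp:basic}
\begin{enumerate}
\item If $c$ is a ladder and $n\geq1$, then $c^{-1}d_nA=d_nc^{-1}A$ for all $A$. Hence $\rk_n(c(i))=\rk_n(i)$.
\item If $\alpha$ is a $\tau_{n+1}$-limit and $\alpha\notin d_{n+1}A$, then there is a $B$ such that $\alpha\in d_nB\setminus d_n(A\cap d_nB)$.
\end{enumerate}
\end{proposition}
\bprf
1. For $n=1$ this is the invariance of stationarity under $c$. The induction step follows from (\ref{eq:succ}), since every subset of $\lambda+1$ is a preimage under $c$.

2. Take $B=\bigcap_{i<k}d_nS_i$ from a counterexample to the right side of (\ref{eq:succ}). Then $\alpha\in d_nB\subseteq B$.
\eprf

\begin{theorem}\label{th:main}
Suppose that the supercompact cardinals have order type greater than $\veps_0$. Then in some forcing extension
\[
\rk_{n+1}(\alpha)=\ell(\rk_n(\alpha))\qquad\mbox{for all $n\geq1$ and all }\alpha<\aleph_{\veps_0+2}.
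\]
\end{theorem}

One inequality is a theorem of {\sf ZFC}. It is implicit in the analysis of ranks by Beklemishev and Gabelaia \cite{BG13}. The other one is proved in section \ref{sect:proof}.

\begin{proposition}\label{prp:bound}
$\rk_{n+1}(\alpha)\leq\ell(\rk_n(\alpha))$ for all $n$ and $\alpha$. Hence for $n\geq1$ every $\tau_{n+1}$-limit has cofinality at least $\aleph_{\omega_n(1)+1}$.
\end{proposition}
\bprf
We use induction on $\alpha$. The case $\rk_n(\alpha)=0$ is trivial, so let $\rk_n(\alpha)=\gamma+\omega^\beta$. There is a $\tau_{n+1}$-neighbourhood of $\alpha$ whose other points $\alpha'$ are below $\alpha$ and satisfy $\gamma<\rk_n(\alpha')<\gamma+\omega^\beta$. For these points $\rk_{n+1}(\alpha')\leq\ell(\rk_n(\alpha'))<\beta$. So $\rk_{n+1}(\alpha)\leq\beta$.

It follows that $\rk_{n+1}(\alpha)\geq1$ implies $\rk_1(\alpha)\geq\omega_n(1)$.
\eprf

\begin{cor}\label{cor:main}
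In the model of Theorem \ref{th:main}, the least $\tau_{n+1}$-limit is $\aleph_{\omega_n(1)+1}$ for each $n\geq1$. The least ordinal which is a $\tau_n$-limit for all $n$ is $\aleph_{\veps_0+1}$.
\end{cor}
\bprf
We have $\ell^n(\omega_n(1))=1$ and $\ell(\veps_0)=\veps_0$. Minimality follows from Proposition \ref{prp:bound}.
\eprf

By Proposition \ref{prp:bound} none of these values can be lowered in any model. The case $n=1$ is the conclusion of Theorem \ref{th:magidor}. We make no claim that the large cardinal hypothesis is optimal.

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

The plan is as follows. At each successor $\kappa$ of a singular cardinal we build an ultrafilter $u$ on $\kappa$, and we add sets which make $u$ converge to $\kappa$ in as many of the $\tau_n$ as Proposition \ref{prp:bound} permits. The added sets obstruct the usual reflection arguments. They can however be killed by clubs, after which the forcing is closed. We prove reflection in extensions where all but finitely many of them are killed, and pull it back.

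Some of the tools are familiar. Adding a set and then killing it goes back to Kunen \cite{Kun}, and is combined with reflection at $\aleph_{\omega+1}$ in \cite{CFM}. The poset $\bT(X)$ is a version of Hellsten's forcing for shooting a 1-club \cite{Hel}. Our outer iteration has the support of Magidor \cite{Mag76}, and it serves the purpose of the reduced products in Magidor and Shelah \cite{MS}.

A poset is \emph{$\nu$-closed} if descending sequences of length ${<}\nu$ have lower bounds. Equivalent posets are identified. $\Col(\nu,\chi)$ is the tree $\chi^{<\nu}$. We use the following facts, for regular $\nu$.
\begin{description}
\item[Absorption.] If $\bS$ is $\nu$-closed, $\chi\geq2$ and $|\bS|\leq\chi^{<\nu}$, then $\bS\times\Col(\nu,\chi)\simeq\Col(\nu,\chi)$ \cite{Cum}.
\item[Easton's lemma.] A $\nu$-c.c.\ poset remains $\nu$-c.c.\ after $\nu$-closed forcing \cite{Cum}.
\item[Approachability.] Let $\kappa>\nu$ be regular, and let $a_\beta$ $(\beta<\kappa)$ be bounded subsets of $\kappa$. Suppose that club many $\alpha<\kappa$ have a cofinal subset of order type ${<}\alpha$ whose proper initial segments are among the $a_\beta$, $\beta<\alpha$. Then $\nu$-closed forcing preserves the stationary subsets of $\kappa\cap\cof({<}\nu)$ \cite{She,Eis}.
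\item[Solovay's theorem.] $2^\mu=\mu^+$ for each singular strong limit $\mu$ above a supercompact cardinal \cite{Sol}.
\end{description}

\subsection{The forcing}

We first describe one stage. Let $W$ be a model in which $\kappa$ is regular and uncountable, $\kappa^{<\kappa}=\kappa$, and $\kappa'>\kappa$ is inaccessible. For a $0$-$1$ sequence $t$ let $\spt(t)=t^{-1}(1)$. For $X\subseteq\kappa\cap\cof({>}\omega)$ let
\[
\bT(X)=\{t\in2^{<\kappa}:\spt(t)\mbox{ is a $\tau_1$-closed subset of }X\},
\]
ordered by extension. The \emph{type} of an ordinal $\gamma+k$, where $\gamma$ is zero or a limit and $k<\omega$, is $k$ modulo 3. Let $J$ be the class of ordinals of type 0.

\begin{definition}\label{df:R}{\rm
We define $\bR_\xi$ for $\xi\leq\kappa'$ by recursion. Let $\dot\bS_\eta$ be an $\bR_\eta$-name for the part in $W$ of $\bT(\dot X_\eta)$, $\Col(\kappa,2)$ or $\Col(\kappa,\eta)$, according as $\eta$ has type 0, 1 or 2. The names $\dot X_\eta$ are arbitrary for the moment.

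A condition in $\bR_\xi$ is a function $p\in W$ with $\dom(p)\in[\xi]^{<\kappa}$ such that $p\res\eta\in\bR_\eta$ and $p\res\eta\Vdash p(\eta)\in\dot\bS_\eta$ for each $\eta\in\dom(p)$. Let $q\leq p$ if $q$ extends $p$ coordinatewise and the family
\begin{equation}\label{eq:lf}
\langle\,\spt(q(\eta))\setminus\spt(p(\eta)):\eta\in J\cap\dom(p)\,\rangle\quad\mbox{is locally finite in }\tau_1 .
\end{equation}
}\end{definition}

If $p\in\bR_\zeta$ and $r\leq p\res\xi$ in $\bR_\xi$, then $r\cup p\res[\xi,\zeta)$ is a condition below $p$. So $\bR_\xi$ is a complete suborder of $\bR_\zeta$, and $\bR_{\xi+1}\simeq\bR_\xi*\dot\bS_\xi$. Let $W_\xi$ denote the extension by $\bR_\xi$. The subset of $\kappa$ added at $\eta$ is called $C_\eta$ if $\eta$ has type 0, and $B^\eta$ if $\eta$ has type 1.

For finite $F$, let $\bK_{\xi,F}\in W_\xi$ be the poset of functions $k\in W$ such that $\dom(k)\subseteq(J\cap\xi)\setminus F$ has size ${<}\kappa$, and each $k(\eta)$ is a closed bounded subset of $\kappa$ disjoint from $C_\eta$. It is ordered by coordinatewise end-extension. It makes $C_\eta$ nonstationary for all $\eta\in(J\cap\xi)\setminus F$. Write $\bK_\xi$ for $\bK_{\xi,\emptyset}$, and $W_{\xi,F}$ for an extension of $W_\xi$ by $\bK_{\xi,F}$.

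\begin{lemma}\label{lem:kill}{\rm (Killing)}
Let $\xi\leq\zeta\leq\kappa'$.
\begin{enumerate}
\item $\bR_\zeta*\dot\bK_\zeta$ has a dense $\kappa$-closed subset and is $\kappa'$-c.c.
\item If $F\subseteq\xi$, then $W_{\zeta,F}$ is a $\kappa$-closed extension of $W_{\xi,F}$.
\end{enumerate}
\end{lemma}
\bprf
1. Consider the pairs $(p,k)$ with $\dom(k)=J\cap\dom(p)$ for which there is a common \emph{top} $\delta$: each $p(\eta)$, $\eta\in\dom(k)$, has length $\delta+1$, and $k(\eta)$ has maximum $\delta$ and misses $\spt(p(\eta))$. Padding with zeros shows that these pairs are dense.

Let $(p_i,k_i)$ be a descending sequence of such pairs of length ${<}\kappa$, with tops $\delta_i$. If the tops are eventually constant, then the coordinatewise union is a lower bound. Otherwise let $\delta=\sup_i\delta_i$. Take the union, and for $\eta\in J$ put $p(\eta)(\delta)=0$ and add $\delta$ to $k(\eta)$. The closure of $\{\delta_j:j\geq i\}$ misses $\spt(p(\eta))$ for all $\eta\in\dom(k_i)$ at once. So these supports are $\tau_1$-closed, and (\ref{eq:lf}) for $p\leq p_i$ holds at $\delta$. At a point below $\delta$ it is inherited from some $p_j\leq p_i$. By induction on coordinates, $p$ is a condition.

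Two pairs which agree on their common coordinates are compatible. So the $\Delta$-system lemma gives the chain condition.

2. By 1, fewer than $\kappa$ members of the $\bR_\xi$-generic filter have a lower bound in that filter. Hence the same argument, applied in $W_\xi$ to the coordinates in $[\xi,\zeta)$, shows that the quotient $\bR_\zeta/\bR_\xi$ followed by the killing of these coordinates is $\kappa$-closed. It stays so after $\bK_{\xi,F}$, which adds no sequences of length ${<}\kappa$.
\eprf

Thus $\bS_\eta$ is the full poset named in Definition \ref{df:R}, and $\kappa'=\kappa^+$ in $W_{\kappa'}$. Every subset of $\kappa$ in $W_{\kappa'}$ lies in some $W_\xi$ with $\xi<\kappa'$.

We turn to the whole iteration. After a small forcing we may assume {\sf CH} in $V$. Let $\lambda_0=\aleph_1$, and let $\lambda_{\sigma+1}$ $(\sigma\leq\veps_0)$ be increasing supercompact cardinals. For limit $\sigma$ let $\lambda_\sigma$ be the successor of $\sup_{\rho<\sigma}\lambda_\rho$. When stage $\sigma$ is under discussion we write $\kappa=\lambda_\sigma$ and $\kappa'=\lambda_{\sigma+1}$, and for limit $\sigma$ we write $\kappa=\mu^+$. The letter $\iota$ ranges over non-limit stages.

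\begin{definition}\label{df:P}{\rm
We define $\bP_\sigma$ for $\sigma\leq\veps_0+1$, with generic filter $G_\sigma$.

If $\sigma$ is not a limit, let $\bA_\sigma$ be trivial. If it is a limit, enumerate $[\kappa]^{<\mu}$ in $V[G_\sigma]$ as $\langle a_\beta:\beta<\kappa\rangle$. Call $\alpha<\kappa$ \emph{approachable} if it is not a limit, or if it has a cofinal subset $x$ of size ${<}\mu$ such that all subsets of $x$ bounded in $\alpha$ are among the $a_\beta$, $\beta<\alpha$. Let $\bA_\sigma$ be the poset of closed bounded sets of approachable ordinals, ordered by end-extension.

Let $W$ be the extension of $V[G_\sigma]$ by $\bA_\sigma$, and let $\bQ_\sigma=\bA_\sigma*\dot\bR_{\kappa'}*\dot\bK_{\kappa'}$. Write $\leq^*$ for its usual order, and $\leq$ for the order which ignores the last component.

A condition in $\bP_\sigma$ is a function $p$ on $\sigma$ such that $p(\rho)$ is a $\bP_\rho$-name for an element of $\bQ_\rho$. Let $q\leq p$ if $q\res\rho\Vdash q(\rho)\leq p(\rho)$ for all $\rho$, and $q\res\rho\Vdash q(\rho)\leq^*p(\rho)$ for all but finitely many $\rho$. Let $q\leq_\rho p$ if moreover all the exceptions are below $\rho$. Put $\bP^\rho_\sigma=(\bP_\sigma,\leq_\rho)$.
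}\end{definition}

So $V[G_{\sigma+1}]=W_{\kappa'}$. The final model is $V[G_{\veps_0+1}]$.

Let $\pi\leq\rho$ and $q\leq_\rho p$. Replacing the $\bK$-components of $q$ at the exceptional coordinates by those of $p$ gives an $r$ with $r\leq_0p$ and $r\leq_\rho q$. Hence the identity is a projection from $\bP^\pi_\sigma$ onto $\bP^\rho_\sigma$. Let $\bE^\rho_\sigma\in V[G_\sigma]$ be the quotient of $\bP^\rho_\sigma$ by $G_\sigma$. This is the forcing which kills everything added at the stages in $[\rho,\sigma)$. Let $\bP^*_{\rho\sigma}\in V[G_\rho]$ be the quotient of $\bP^\rho_\sigma$ by $G_\rho$. Splitting conditions at $\rho$ gives
\begin{equation}\label{eq:factor}
\bP^\pi_\sigma\simeq\bP_\rho*(\bE^\pi_\rho\times\bP^*_{\rho\sigma}),\qquad
\bE^\pi_\sigma\simeq\bE^\pi_\rho\times\bE^\rho_\sigma,\qquad
\bE^\sigma_{\sigma+1}\simeq\bK_{\kappa'} .
\end{equation}

\begin{lemma}\label{lem:global}
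The following hold for any choice of the names $\dot X_\eta$.
\begin{enumerate}
\item For $\iota\leq\sigma$ and large $\chi$, the poset $\bP^*_{\iota\sigma}\times\Col(\lambda_\iota,\chi)$ is $\lambda_\iota$-closed in $V[G_\iota]$.
\item In $V[G_\sigma]$ we have $\kappa=\aleph_{\sigma+1}$ and $\kappa^{<\kappa}=\kappa$. The rest of the iteration adds no sequences of length ${<}\kappa$.
\item If $\sigma$ is a limit and $\iota<\sigma$, then $\bE^\iota_\sigma$ is $\kappa$-c.c.\ in every $W_{\xi,F}$.
\end{enumerate}
\end{lemma}
\bprf
We prove 1 and 2 together, by induction on the length of the iteration.

1. Let $\nu=\lambda_\iota$. For a limit $\rho\in[\iota,\sigma)$, let $\bF_\rho$ be the $\nu$-closed poset of closed bounded subsets of $\lambda_\rho$ of size ${<}\nu$, ordered by end-extension. Consider the pairs $(a,f)\in\bA_\rho\times\bF_\rho$ with a common maximum $\gamma$ such that all subsets of $f\cap\gamma$ are enumerated below $\gamma$. They form a dense set. It is $\nu$-closed, because the supremum of the $\gamma$'s along a strictly descending sequence is approachable. By Lemma \ref{lem:kill}, $(\bQ_\rho,\leq^*)\times\bF_\rho$ has a dense $\nu$-closed subset. So does $(\bQ_\rho,\leq^*)$ for non-limit $\rho$.

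Adjoin to each limit coordinate $\rho$ of $\bP^*_{\iota\sigma}$ a $\bP_\rho$-name for an element of $\bF_\rho$. No exceptional coordinates are allowed here, so lower bounds can be chosen coordinatewise, as in an iteration with full support. The resulting poset therefore has a dense $\nu$-closed subset. In particular all the adjoined names can be decided at once, and the poset is equivalent to $\bP^*_{\iota\sigma}\times\prod_\rho\bF_\rho$. The last factor is absorbed by $\Col(\nu,\chi)$.

2. Successor stages are covered by Lemma \ref{lem:kill}. Let $\sigma$ be a limit. By 1, each sequence of ordinals of length ${<}\mu$ lies in some $V[G_\iota]$ with $\iota<\sigma$, which is an extension by a poset of size ${<}\mu$. So $\mu=\aleph_\sigma$ is a strong limit and $\kappa$ stays regular. No countable sequences are added, so $2^\mu=\mu^\omega=\kappa$ by Solovay's theorem. By the proof of 1, $\bA_\sigma$ adds no sequences of length ${<}\mu$, hence none of length $\mu$. The later stages are covered by Lemma \ref{lem:kill} and 1.

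3. By (\ref{eq:factor}) it is enough to treat $\bE^0_\sigma$ in the largest of these models. This is the extension $V[U]$ by $\bP^\sigma_{\sigma+1}$. Let $\dot\alpha$ be a $\bP^0_{\sigma+1}$-name for an ordinal, and let $\rho<\sigma$ be a successor.

By (\ref{eq:factor}) and Lemma \ref{lem:kill}, $\bP^0_\rho$ is $\lambda_\rho$-c.c. So $\bE^0_\rho$ is $\lambda_\rho$-c.c.\ in $V[G_\rho]$. By 1 and Easton's lemma it remains so in the extension by $\bP^\rho_{\sigma+1}$. There $\dot\alpha$ has fewer than $\lambda_\rho$ possible values. The set of these values lies in $V[G_\rho]$, so it is covered by a set $Y_\rho\in V$ of size ${<}\lambda_\rho$.

The conditions which decide such a $Y_\rho$ in $\bP^\rho_{\sigma+1}$ are dense and open for $\leq_\rho$, hence for $\leq_0$. By the proof of 1 these countably many sets have a dense intersection. Let $p\in U$ belong to it. Since $\leq_\sigma$ is the union of the orders $\leq_\rho$, the conditions $q\leq_\sigma p$ decide at most $\mu$ values of $\dot\alpha$. Each member of $U$ has a $\leq_0$-extension $q\leq_\sigma p$. So over $V[U]$ the name $\dot\alpha$ has at most $\mu$ possible values. Apply this to a name for the index of the member of a given antichain that is met by the generic filter.
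\eprf

\begin{lemma}\label{lem:stat}{\rm (Preservation of stationary sets)}
Let $\sigma$ be a limit and $\iota<\sigma$.
\begin{enumerate}
\item In $W_{\xi,F}$, the poset $\bE^\iota_\sigma\times\Col(\lambda_\iota,\chi)$ preserves the stationary subsets of $\kappa\cap\cof({<}\lambda_\iota)$.
\item Suppose that $|\xi|=\kappa$ in $W_\xi$ and that $T\subseteq\kappa$ is stationary in $W_\xi$. Then there are a finite $F\subseteq\xi$ and a set $T'\subseteq T$ of ordinals of one cofinality such that $\bK_{\xi,F}$ forces $T'$ to be stationary.
\end{enumerate}
\end{lemma}
\bprf
1. The first factor is $\kappa$-c.c.\ and adds no sequences of length ${<}\lambda_\iota$. After it the second factor is still $\lambda_\iota$-closed, and we have a club of approachable ordinals.

2. Work in $W_\xi$ and fix a surjection $e:\kappa\to J\cap\xi$. For $\beta<\kappa$ some condition in the generic filter has $e[\beta]$ in its domain. By (\ref{eq:lf}) there is an $h(\beta)<\kappa$ such that $\langle C_\eta:\eta\in e[\beta]\rangle$ is locally finite at all points above $h(\beta)$. Let
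\[
R(\alpha)=\{\eta\in e[\alpha]:\alpha\in C_\eta\}.
\]
If $\cf(\alpha)\leq\omega$ then $R(\alpha)$ is empty. If $\cf(\alpha)>\omega$ and $\alpha$ is closed under $h$, then $R(\alpha)$ has no countably infinite subset, so it is finite. By Fodor's lemma there is a stationary $T'\subseteq T$, consisting of closure points of $h$, on which $\cf(\alpha)$ is constant and $R(\alpha)$ has a constant value $F$.

Let $Z=\{\gamma:R(\gamma)\not\subseteq F\}$. Suppose that $\alpha\in T'$ has uncountable cofinality. For each $\beta<\alpha$, local finiteness gives a club in $\alpha$ which misses all the $C_\eta$ with $\eta\in e[\beta]\setminus F$. Taking a diagonal intersection along a ladder, we see that $Z\cap\alpha$ is nonstationary.

Let $k_0\in\bK_{\xi,F}$ force that $\dot D$ is a club. Take $M\prec(H_\theta,\in,<^*)$, with $<^*$ a well-ordering, which contains all these objects and is such that $\alpha=M\cap\kappa\in T'$ is approachable and above $\mu$. Let $y$ be the closure in $\alpha$ of a witness $x$. Every bounded subset of $y$ is in $M$, since it is contained in a member of $M$ of size ${<}\mu$. Shrink $y$ to have order type $\omega$ if $\cf(\alpha)=\omega$, and to a club missing $Z$ otherwise.

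We define descending conditions $k_i$ and increasing ordinals $\beta_i\in y\cup\{\alpha\}$, starting with $\beta_0=\min y$. Let $k_{i+1}$ be the $<^*$-least extension of $k_i$ which reaches above $\beta_i$ at each coordinate and forces some ordinal above $\beta_i$ into $\dot D$. Choose $\beta_{i+1}\in y$ above this ordinal and above the values of $k_{i+1}$, with $\dom(k_{i+1})\subseteq e[\beta_{i+1}]$. At a limit $i$ let $\beta_i=\sup_{j<i}\beta_j$, take the union of the $k_j$, and add $\beta_i$ at each coordinate. This is a condition because $\beta_i\notin Z$. As long as $\beta_i<\alpha$ we have $k_i\in M$, since $k_i$ is definable from $\langle\beta_j:j\leq i\rangle\in M$. So the construction continues until $\beta_i=\alpha$, and then $k_i\Vdash\alpha\in\dot D$.
\eprf

\subsection{Reflection}

A \emph{statement} is an assertion $\fA\models\varphi$, where $\fA$ is a structure for a finite relational language and $\varphi$ is a $\Pi^1_1$-sentence. Statements are downward absolute. The \emph{restriction} of the statement to a set $N$ is $\fA\res N\models\varphi$.

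Suppose that $\dot\fA$ is an $\bS$-name for a structure on an ordinal, and $r\in\bS$. Then ``$r\Vdash\dot\fA\models\varphi$'' is again a statement, about the structure which consists of that ordinal, $\bS$ and the atomic forcing relations. Indeed it quantifies universally over names for relations. Its restriction to $N\prec H_\theta$ makes the same assertion about $\bS\cap N$ and the structure on the ordinals of $N$ that is read off from a generic filter.

\begin{definition}{\rm
Fix a stage $\sigma$, and let $\iota\leq\sigma$.
\begin{enumerate}
\item A statement is \emph{$\iota$-robust} in $W_{\xi,F}$ if it is forced by $\bE^\iota_\sigma\times\Col(\lambda_\iota,\chi)$ for every $\chi$. It is \emph{robust} if it is $\iota$-robust for some $\iota\leq\sigma$.
\item A statement about a structure of size $\kappa$ in $W_{\kappa'}$ is \emph{secure} if, for some finite $F\subseteq J\cap\kappa'$ and some $\iota\leq\sigma$, the poset $\bK_{\kappa',F}$ forces it to be $\iota$-robust.
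\end{enumerate}
}\end{definition}

Secure statements are true. A structure of size $\lambda_\sigma$ in a later model with the same subsets of $\lambda_\sigma$ has an isomorphic copy in $V[G_{\sigma+1}]$. Security is understood through such a copy, so it does not depend on the later model.

By absorption, an $\iota$-robust statement stays $\iota$-robust after $\lambda_\iota$-closed forcing. By (\ref{eq:factor}) it is also $\iota'$-robust for $\iota\leq\iota'\leq\sigma$. Suppose that its structure lies in $W_\xi$ and $F\subseteq\xi$. By Lemma \ref{lem:kill} and downward absoluteness, $\bK_{\xi,F}$ forces it to be $\iota$-robust over $W_\xi$ iff $\bK_{\kappa',F}$ does so over $W_{\kappa'}$. In that case the same holds for all larger finite $F$.

\begin{definition}{\rm
Let $\sigma$ be a limit, and work in some $W_{\xi,F}$ or in $W_{\kappa'}$.
\begin{enumerate}
\item A \emph{test} $t$ consists of a statement $\fA\models\varphi$, whose universe $H$ includes $\kappa$, and countably many functions from $H^{<\mu}$ to $H$.
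\item $O_t$ is the set of $\delta<\kappa$ of uncountable cofinality $\lambda$ for which there is an $N\subseteq H$ with the following properties. The set $N$ has size $\lambda$, and $\sup(N\cap\kappa)=\delta$. The functions of $t$ map $N^{<\lambda}$ into $N$. The restriction of the statement to $N$ is secure.
\item In $W_{\xi,F}$, a set $A\subseteq\kappa$ is \emph{indescribable} if it meets $O_t$ for every test $t$ whose statement is robust.
\end{enumerate}
}\end{definition}

The set $O_t$ is the same in all of these models that contain $t$. Enlarging the universe (with $\varphi$ relativized) or the set of functions can only shrink $O_t$. So we may require that $N\prec H_\theta$ contains given parameters and is closed under sequences of length ${<}\lambda$. Two robust tests can be combined into one. Hence the sets which are not indescribable form an ideal.

Closure under one function forces $\delta$ into a given club, so indescribable sets are stationary. If $N$ is closed under successors and short suprema, then it contains the values below $\delta$ of a ladder for $\delta$. Therefore
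\begin{equation}\label{eq:trace}
O_t\subseteq d_1T\quad\mbox{for a suitable test $t$ with the statement ``$T$ is stationary in $\kappa$''.}
\end{equation}

\begin{mlemma}\label{lem:main}
The names $\dot X_\eta$ can be chosen so that for each $\sigma\leq\veps_0$ the following hold in $V[G_{\sigma+1}]$.
\begin{enumerate}
\item[{\rm(a)}] If $X\subseteq\kappa\cap\cof({>}\omega)$ and $X\cup\{\kappa\}$ is $\tau_2$-open, then $X=X_\xi$ for cofinally many $\xi<\kappa'$.
\item[{\rm(b)}] If $B\subseteq\kappa$, then $\kappa\notin d_2(B\triangle B^\xi)$ for cofinally many $\xi<\kappa'$ of type 1.
\item[{\rm(c)}] If $\sigma$ is a limit and $t$ is a test with universe $\kappa$ whose statement is secure, then $O_t\cup\{\kappa\}$ is a $\tau_2$-neighbourhood of $\kappa$.
\item[{\rm(d)}] $\rk_{m+1}(\kappa)=\ell(\rk_m(\kappa))$ for all $m\geq1$.
\end{enumerate}
\end{mlemma}

The proof is by induction on $\sigma$, and it takes up the rest of the paper. At each stage we fix a bookkeeping which offers every subset of $\kappa$ in $W_{\kappa'}$ at cofinally many coordinates of type 0. It also offers every $\kappa$-sequence of such subsets at cofinally many coordinates of type 1. An object is offered at $\xi$ only if it lies in $W_\xi$.

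Suppose that $\sigma$ is not a limit. Then $\kappa$ is $\tau_2$-isolated by Proposition \ref{prp:bound}, so (b) and (d) are trivial. For (a), let $X_\xi$ be the offered set whenever it is a subset of $\kappa\cap\cof({>}\omega)$, and let $X_\xi=\emptyset$ otherwise.

From now on $\sigma$ is a limit, and the Main Lemma holds at all earlier stages. Lemmas \ref{lem:master}, \ref{lem:base} and \ref{lem:indes} hold for any choice of the names at stage $\sigma$.

\begin{lemma}\label{lem:master}{\rm (Master conditions)}
Let $\rho<\sigma$ and $\lambda=\lambda_\rho$. Work in $V[G_{\rho+1}]$ or in a model $W_{\xi,F}$ of stage $\sigma$. Let $N\prec H_\theta$ have size $\lambda$ and be closed under sequences of length ${<}\lambda$. Suppose that $\bS,r,\dot\fA,\kappa\in N$, and that the restriction to $N$ of ``$r\Vdash_{\bS}\dot\fA\models\varphi$'' is secure. Let $\delta=\sup(N\cap\kappa)$.

In each of the following cases there is an $r'\leq r$ which lies below a member of $D\cap N$ for every dense $D\in N$, and which forces that $\dot\fA\res N\models\varphi$ is secure.
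\begin{enumerate}
\item $\bS$ is $\lambda^+$-closed.
\item $\bS=\bT(X)$, where $X$ is $\tau_2$-open and $\delta\in X$. Here we can have $r'(\delta)=1$.
\item $\bS=\Col(\kappa,2)$. Given $B\subseteq\kappa$, we can have $r'$ of length $\delta+1$ with $\delta\notin\cl_2(\spt(r')\triangle B)$.
\end{enumerate}
\end{lemma}
\bprf
In this proof $W_\xi$ and $\bK_{\xi,F}$ refer to stage $\rho$, and $\lambda'=\lambda_{\rho+1}$. Let $F$ and $\iota$ witness security. Let $\bS_N$ be the part of $\bS\cap N$ below $r$. This poset, the restricted structure and the sets $D\cap N$ have size at most $\lambda$. So for all large $\xi<\lambda'$, copies of them lie in $W_\xi$ and $F\subseteq\xi$.

We shall find such a $\xi$, of type 0 or 1, and a filter $g\subseteq\bS_N$ generic over $W_\xi$, such that $W_{\xi+2}$ is a $\lambda$-closed extension of $W_\xi[g]$. By the product lemma, $\bK_{\xi,F}\times\bE^\iota_\rho\times\Col(\lambda_\iota,\chi)$ then forces over $W_\xi[g]$ that the structure read off from $g$ satisfies $\varphi$. By Lemma \ref{lem:kill}, $W_{\lambda',F\cup\{\xi\}}$ is a $\lambda$-closed extension of $W_\xi[g][\bK_{\xi,F}]$. So this statement is secure, and any lower bound of $g$ can serve as $r'$.

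\medskip\noindent{\bf Case 1}.
The poset $\bS_N$ is $\lambda$-closed. It is absorbed at any large $\xi$ of type 1, and this gives $g$. By genericity, $g$ is generated by a descending sequence of length at most $\lambda$. So $g$ has a lower bound in $\bS$.

\medskip\noindent{\bf Case 2}.
Take a ladder $c$ for $\delta$ whose values below $\delta$ are in $N$ and above the length of $r$. Let $X'=\lambda\cap c^{-1}X$. By Proposition \ref{prp:basic}, $X'\cup\{\lambda\}$ is $\tau_2$-open. By (a) at stage $\rho$ there is a large $\xi$ with $X_\xi=X'$.

The conditions $t\in\bS_N$ whose length is some $c(i)+1$ are dense in $\bS_N$. The map $t\mapsto t\circ(c\res(i+1))$ sends them into $\bT(X')$. It is a projection onto a dense set. Indeed an extension of the image of $t$ can be copied along $c$, with zeros in between, and the result is in $N$ by closure.

Let $b\in2^\lambda$ be the generic sequence added at $\xi$. We check that the quotient of $\bS_N$ by $b$ is $\lambda$-closed. Given a strictly descending sequence, its union has length $c(i)$ for some limit $i<\lambda$. Extend the union by the value $b(i)$. If its support is stationary in $c(i)$, then $\spt(b)$ is stationary in $i$, and so $b(i)=1$. Also $b(i)=1$ implies $c(i)\in X$. So we have obtained a lower bound in the quotient.

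The quotient has size $\lambda$, so it is absorbed at $\xi+1$. This gives $g$. The sequence $\bigcup g$ has length $\delta$. Since $\delta\in X$, extending it by the value 1 gives a condition $r'$.

\medskip\noindent{\bf Case 3}.
Take $c$ as before. By (b) at stage $\rho$, choose a large $\xi$ of type 1 with $\lambda\notin d_2(c^{-1}B\triangle B^\xi)$. The same map projects $\bS_N$ to $\Col(\lambda,2)$ with a $\lambda$-closed quotient. We obtain $g$ with $\lambda\cap c^{-1}\spt(\bigcup g)=B^\xi$. By Proposition \ref{prp:basic}, $\delta\notin d_2(\spt(\bigcup g)\triangle B)$. Extend $\bigcup g$ by the value which agrees with $B$ at $\delta$.
\eprf

\begin{lemma}\label{lem:base}
In $W$, suppose that $A\subseteq\kappa$ includes $\kappa\cap\cof(\lambda_\rho)$ for cofinally many $\rho<\sigma$. Then $A$ is indescribable.
\end{lemma}
\bprf
Let $t$ be a test whose statement $\fA\models\varphi$ is $\iota$-robust. We may assume that its universe is an ordinal. Take $\rho\geq\iota$ as in the hypothesis, and let $\lambda=\lambda_\rho$ and $\lambda'=\lambda_{\rho+1}$.

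First we prove the following in $V[G_{\rho+1}]$.
\begin{quote}
$(*)$ Suppose that a statement is forced by $\bE^\iota_{\rho+1}\times\Col(\lambda_\iota,\chi)$ for every $\chi$. Then for large regular $\theta$ there is an $N\prec H_\theta$ of size $\lambda$, containing given parameters and closed under sequences of length ${<}\lambda$, such that the restriction of the statement to $N$ is secure.
\end{quote}
Let $j:V\to V'$ have critical point $\lambda'$ and witness $|H_\theta|$-supercompactness. The forcing $\bP_\rho*\dot\bA_\rho$ is small, and $\bR_{\lambda'}$ is a $\lambda'$-c.c.\ initial part of its image $\bR'$. Forcing with the rest of $\bR'$, we lift $j$ to $j:V[G_{\rho+1}]\to V'[G']$. Let $N=j[H_\theta^{V[G_{\rho+1}]}]$. In $V'[G']$ this is an elementary submodel of $j(H_\theta)$ of size $\lambda$, closed under sequences of length ${<}\lambda$. The restriction to $N$ of the image of our statement is isomorphic to the original statement.

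Now force over $V'[G']$ with $\bK_{j(\lambda')}\times\bE^\iota_\rho\times\Col(\lambda_\iota,\chi)$. By (\ref{eq:factor}) and Lemma \ref{lem:kill}, the result is contained in an extension of $V[G_{\rho+1}]$ by the product of $\bE^\iota_{\rho+1}$ and a $\lambda_\iota$-closed poset. So the statement holds there. Thus it is secure in $V'[G']$, and $(*)$ follows by elementarity.

Let $M$ be an extension of $W$ by $(\bR_{\kappa'}*\dot\bK_{\kappa'})\times\bE^{\rho+1}_\sigma\times\Col(\lambda',\chi_0)$, with $\chi_0$ large. By Lemma \ref{lem:global}, $M$ is an extension of $V[G_{\rho+1}]$ by a $\lambda^+$-closed poset $\bS$. By robustness and absorption, $\bE^\iota_{\rho+1}\times\Col(\lambda_\iota,\chi)$ forces $\fA\models\varphi$ over $M$ for all $\chi$.

Let $r\in\bS$ be any condition which forces this about a name $\dot t$ for $t$. Then $(*)$ applies to ``$r\Vdash\dot\fA\models\varphi$''. Take $N$ as in $(*)$ with $\dot t\in N$, and take $r'\leq r$ as in Lemma \ref{lem:master}.1. The condition $r'$ forces that the ordinals of $N$ in the universe of $\dot t$ form a witness for $\sup(N\cap\kappa)\in O_{\dot t}$. This supremum has cofinality $\lambda$. By density there is such a witness in $M$. It lies in $W$, since $M$ has no new $\lambda$-sequences.
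\eprf

\begin{lemma}\label{lem:indes}
Work in $W_{\xi,F}$, and let $A\subseteq\kappa$.
\begin{enumerate}
\item Every $O_t$ is $\tau_2$-open. So if $\kappa\cap\cl_2A$ is indescribable, then so is $A$.
\item If $A$ is indescribable, then it stays so in $W_{\zeta,F}$ for $\zeta\geq\xi$, provided $F\subseteq\xi$.
\item Suppose that $A$ is indescribable, $\xi$ has type 0, $X_\xi$ is $\tau_2$-open and $A\subseteq X_\xi$. Then $A\cap d_1C_\xi$ is indescribable in $W_{\xi+1,F\cup\{\xi\}}$.
\item Suppose that $A$ is indescribable, $\xi$ has type 1, and $\langle B_\delta:\delta<\kappa\rangle\in W_\xi$. Then $\{\delta\in A:\delta\notin\cl_2(B^\xi\triangle B_\delta)\}$ is indescribable in $W_{\xi+1,F}$.
\end{enumerate}
\end{lemma}
\bprf
1. Let $N$ witness $\delta\in O_t$, and let $\cf(\delta)=\lambda=\lambda_\rho$. If $\rho$ is not a limit, then $\delta$ is $\tau_2$-isolated. Otherwise fix a ladder $c$ for $\delta$ and a bijection $b:\lambda\to N$. Copy the restricted statement and the functions of $t$ along $b$. This gives a test $t'$ of stage $\rho$ with universe $\lambda$, and its statement is secure.

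Add to $t'$ the successor function and two further functions. The first sends $i$ to some $i'$ with $c(i)<b(i')<\kappa$. The second sends $i$, when $b(i)\in\kappa$, to some $i'$ with $b(i)<c(i')$. Now if $N'$ witnesses $i\in O_{t'}$, then $b[N']$ witnesses $c(i)\in O_t$. By (c) at stage $\rho$ and Proposition \ref{prp:basic}, $O_t$ is a $\tau_2$-neighbourhood of $\delta$.

2--4. In each case the new model is an extension of $W_{\xi,F}$ by a poset $\bS$ which is $\kappa$-closed or is $\bT(X_\xi)$. Suppose that $r\in\bS$ forces $\dot t$ to be a test on an ordinal whose statement $\dot\fA\models\varphi$ is $\iota$-robust. By the product lemma, ``$r\Vdash\dot\fA\models\varphi$'' is $\iota$-robust in $W_{\xi,F}$. Since $A$ is indescribable, there is an $N$ as in Lemma \ref{lem:master} with $\dot t\in N$ and $\delta=\sup(N\cap\kappa)\in A$. The condition $r'$ given by that lemma forces $\delta\in O_{\dot t}$. This proves 2. Using the third case of the lemma with $B=B_\delta$, it also proves 4.

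In 3 we find that $A\cap C_\xi$ is indescribable. So $C_\xi$ is stationary, and it has a stationary subset of one cofinality. By Lemma \ref{lem:stat}.1 and (\ref{eq:trace}), $d_1C_\xi$ includes $O_t$ for a test $t$ with a robust statement. Hence $A\cap d_1C_\xi$ is indescribable.
\eprf

\subsection{The ultrafilter}

Let $\sigma_1=\sigma$ and $\sigma_{m+1}=\ell(\sigma_m)$. If $\sigma<\veps_0$, let $n$ be the last index with $\sigma_n>0$. Then $n\geq2$ and $\sigma_n$ is a successor. If $\sigma=\veps_0$, let $n=\omega$. Our aim is an ultrafilter which converges to $\kappa$ in $\tau_m$ for all finite $m\leq n$.

Subsets of $\kappa$ are now considered in the space $\kappa$, unless the point $\kappa$ is mentioned. The topologies on this space are determined by the bounded subsets of $\kappa$. So their derivative operators agree in all the models of stage $\sigma$. For $A\subseteq\kappa$ let
\[
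A^{m,0}=A,\qquad A^{m,r+1}=A^{m,r}\cap d_mA^{m,r}.
\]
These sets decrease as $m$ and $r$ increase. If $U$ is $\tau_m$-open, then $(A\cap U)^{m,r}=A^{m,r}\cap U$.

\begin{definition}{\rm
A set $A\subseteq\kappa$ is \emph{good} in $W_\xi$ if, for some finite $F\subseteq\xi$, some condition in $\bK_{\xi,F}$ forces it to be indescribable. It is \emph{large} if it is good and $A^{m,r}$ is good for all $2\leq m<n$ and $r<\omega$.
}\end{definition}

By Lemma \ref{lem:indes}.2, good sets and large sets remain so as $\xi$ grows.

\begin{lemma}\label{lem:ideal}
In $W_\xi$, the sets which are not large form an ideal.
\end{lemma}
\bprf
The sets which are not good form an ideal, and by Lemma \ref{lem:indes}.1 it is closed under $\cl_m$ for $m\geq2$. So it suffices to show that
\[
(A\cup B)^{m,r+s}\subseteq\cl_mA^{m,r}\cup\cl_mB^{m,s}.
\]
Off the closed set on the right, $A\cup B$ is a union of $r+s$ discrete sets. We check by induction on $k$ that a union $Y$ of $k$ discrete sets has $Y^{m,k}=\emptyset$. Each $y\in Y$ has an open neighbourhood $U$ such that $Y\cap U\setminus\{y\}$ is a union of $k-1$ discrete sets. So $Y^{m,k-1}\cap U\subseteq\{y\}$, and $y\notin Y^{m,k}$.
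\eprf

The next lemma is the point at which long iterations of the lowest Mahlo operation $d_1$ are exchanged for finite iterations of the higher ones. By (d) at the earlier stages and Proposition \ref{prp:basic}, we have $\rk_{m+1}=\ell\circ\rk_m$ below $\kappa$ for all $m\geq1$.

If $n=\omega$, let $A_i=\kappa\cap\cof({>}\omega)$ for all $i<\omega$. If $n<\omega$, write $\sigma_n=\beta+1$, and $\sigma_m=\gamma_m+\omega^{\sigma_{m+1}}$ for $1\leq m<n$. Define
\[
\sigma_n[i]=\beta,\qquad \sigma_m[i]=\gamma_m+\omega^{\sigma_{m+1}[i]}\cdot(i+1)\quad(1\leq m<n).
\]
For $m<n$ the ordinals $\sigma_m[i]$ increase to $\sigma_m$, and $\ell(\sigma_m[i])=\sigma_{m+1}[i]$. Let
\[
A_i=\{\alpha<\kappa:\rk_n(\alpha)=\beta\mbox{ and }\rk_m(\alpha)>\sigma_m[i]\mbox{ for }1\leq m<n\}.
\]

\begin{lemma}\label{lem:start}
The sets $A_i$ decrease, and each is large in $W$.
\end{lemma}
\bprf
Suppose $n=\omega$. Then $A_i^{m,r}$ contains all $\alpha\in A_i$ with $\rk_m(\alpha)\geq r$. This includes all ordinals of cofinality $\lambda_\rho$ for cofinally many $\rho<\veps_0$, and Lemma \ref{lem:base} applies.

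Suppose $n<\omega$. If $j>i$, then $A_i$ contains every $\alpha$ with $\rk_1(\alpha)=\sigma_1[j]$. So $A_i$ is good by Lemma \ref{lem:base}. For $n\geq3$ we show by induction on $r$ that
\[
A_i^{n-1,r}\supseteq\{\alpha\in A_i:\rk_{n-1}(\alpha)>\sigma_{n-1}[i+r]\}.
\]
Let $\alpha\in A_i$ have $\rk_{n-1}(\alpha)>\sigma_{n-1}[i+r+1]$. The conditions $\rk_m>\sigma_m[i]$ for $m<n-1$ define a $\tau_{n-1}$-neighbourhood of $\alpha$. Every smaller neighbourhood has a point $\alpha'$ with $\rk_{n-1}(\alpha')=\sigma_{n-1}[i+r+1]$. Then $\rk_n(\alpha')=\beta$, and so $\alpha'\in A_i^{n-1,r}$. Thus $\alpha\in A_i^{n-1,r+1}$.

Consequently $A_i^{n-1,r}$ contains every $\alpha$ with $\rk_1(\alpha)=\sigma_1[j]$ for some $j>i+r$. It is good by Lemma \ref{lem:base}.
\eprf

We now choose the sets $X_\xi$. At the same time we choose an increasing sequence of ultrafilters $u_\xi$ on $\mathcal P(\kappa)^{W_\xi}$, with $u_\xi\in W_\xi$, all of whose members are large. Formally we choose names for these objects by the maximal principle. By Lemma \ref{lem:ideal}, every filter base of large sets extends to such an ultrafilter.

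Let $u_0$ contain all the $A_i$. At a limit $\xi$, extend $\bigcup_{\eta<\xi}u_\eta$. Given $u_\xi$, define $Z_\xi\in W_{\xi+1}$ as follows.
\begin{description}
\item[Type 0.] Let $X_\xi$ be the offered set if it is a $\tau_2$-open subset of $\kappa\cap\cof({>}\omega)$ belonging to $u_\xi$. Otherwise let $X_\xi=\kappa\cap\cof({>}\omega)$, which is also such a set. Put $Z_\xi=d_1C_\xi$.
\item[Type 1.] Let $\langle B_\delta:\delta<\kappa\rangle$ be the offered sequence. Put $Z_\xi=\{\delta:\delta\notin\cl_2(B^\xi\triangle B_\delta)\}$.
\item[Type 2.] Put $Z_\xi=\kappa$.
\end{description}
By Lemma \ref{lem:indes}, if $A$ is good in $W_\xi$, and $A\subseteq X_\xi$ in the case of type 0, then $A\cap Z_\xi$ is good in $W_{\xi+1}$.

Let $u_{\xi+1}$ extend $u_\xi$ and contain every $U\subseteq\kappa$ such that
\begin{equation}\label{eq:U}
\mbox{$U$ is $\tau_m$-open, where $m=2$ or $2<m<n$, and $U\supseteq Y\cap Z_\xi$ for some $Y\in u_\xi$.}
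\end{equation}
This is possible. The sets $U$ in (\ref{eq:U}) are closed under finite intersections. For all small enough $Y\in u_\xi$ we have $Y\cap U\supseteq Y\cap Z_\xi$, and for $m\leq m'<n$,
\[
(Y\cap U)^{m',r}=Y^{m',r}\cap U\supseteq Y^{m',r}\cap Z_\xi .
\]
So $Y\cap U$ is large.

Let $u=\bigcup_{\xi<\kappa'}u_\xi$, and work in $W_{\kappa'}$. Then $u$ is an ultrafilter on $\kappa$. It contains all clubs, since good sets are stationary. By (\ref{eq:U}) it contains all the sets $d_1C_\xi$.

\begin{claim}\label{cl:1}
If $t$ is a test with universe $\kappa$ whose statement is secure, then $O_t\in u$.
\end{claim}
\bprf
Let $F_0$ witness security, and take $\xi$ with $t\in W_\xi$ and $F_0\subseteq\xi$. Suppose $O_t\notin u_\xi$. Then the set
\[
A=\bigcap_{\eta\in F_0}d_1C_\eta\setminus O_t
\]
belongs to $u_\xi$. So it is indescribable in some $W_{\xi,F}$. For $\eta\in F_0$ we have $A\subseteq C_\eta$, so $C_\eta$ is stationary there. Hence $F_0\subseteq F$. But then the statement of $t$ is robust in $W_{\xi,F}$, and $A$ meets $O_t$. This is a contradiction.
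\eprf

\begin{claim}\label{cl:2}
$u$ converges to $\kappa$ in $\tau_2$. If $X\in u$ is $\tau_2$-open, then so is $X\cup\{\kappa\}$.
\end{claim}
\bprf
Let $T\subseteq\kappa$ be stationary. Take $\xi$ with $T\in W_\xi$ and $|\xi|=\kappa$ in $W_\xi$. By Lemma \ref{lem:stat} there is a $T'\subseteq T$ whose stationarity is secure. By (\ref{eq:trace}) and Claim \ref{cl:1}, $d_1T\in u$. Since $u$ also contains the clubs, it converges to $\kappa$ in $\tau_2$.

Let $X\in u$ be $\tau_2$-open. By the bookkeeping, $X_\xi=X\cap\cof({>}\omega)$ for some $\xi$. The set $d_1C_\xi\subseteq C_\xi$ is in $u$, so $C_\xi$ is stationary. Hence $d_1C_\xi\cup\{\kappa\}$ is a $\tau_2$-neighbourhood of $\kappa$, and it is included in $X\cup\{\kappa\}$.
\eprf

\begin{claim}\label{cl:3}
$u$ converges to $\kappa$ in $\tau_m$ for every finite $m\leq n$.
\end{claim}
\bprf
Let $2\leq m<n$. A $\tau_m$-discrete set is not large, so $A\setminus d_mA\notin u$ for all $A$. Hence $A\in u$ implies $d_mA\in u$.

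We show by induction on $m$ that $u$ converges to $\kappa$ in $\tau_m$ and that
\begin{equation}\label{eq:E}
\kappa\in d_mA\ \Leftrightarrow\ d_mA\in u\qquad(A\subseteq\kappa).
\end{equation}
Together these give convergence in $\tau_{m+1}$, which proves the claim. Convergence in $\tau_m$ comes from Claim \ref{cl:2} or from the induction hypothesis. It implies the direction $\Leftarrow$ of (\ref{eq:E}), since $d_md_mA\subseteq d_mA$. For the other direction suppose $d_mA\notin u$.

If $m=2$, then the $\tau_2$-open set $\kappa\setminus\cl_2A$ is in $u$. So $\kappa\notin d_2A$ by Claim \ref{cl:2}.

Let $m>2$. The set $Y=d_m\kappa\setminus d_mA$ is in $u$. For $\delta\in Y$, use Proposition \ref{prp:basic} to choose $B_\delta\subseteq\delta$ such that
\[
\delta\in d_{m-1}B_\delta\setminus d_{m-1}(A\cap d_{m-1}B_\delta).
\]
For $\delta\notin Y$ let $B_\delta=\emptyset$. Take a $\xi$ of type 1, with $A\in W_\xi$, at which this sequence is offered. The set
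\[
U=d_{m-1}B^\xi\setminus d_{m-1}(A\cap d_{m-1}B^\xi)
\]
is $\tau_m$-open. If $\delta\in Y\cap Z_\xi$, then $B^\xi$ and $B_\delta$ agree on a $\tau_2$-open set containing $\delta$. Since $m-1\geq2$, this gives $\delta\in U$. So $U\in u$ by (\ref{eq:U}). By (\ref{eq:E}) for $m-1$ we have $\kappa\in d_{m-1}B^\xi$ and $\kappa\notin d_{m-1}(A\cap d_{m-1}B^\xi)$. Therefore $\kappa\notin d_mA$ by (\ref{eq:succ}).
\eprf

We can now verify Main Lemma \ref{lem:main} at $\sigma$.

(a) If $X\cup\{\kappa\}$ is $\tau_2$-open, then $X\in u$ by Claim \ref{cl:2}. So $X$ is chosen at every large coordinate where it is offered.

(b) When the constant sequence with value $B$ is offered at $\xi$, the set $Z_\xi=\kappa\setminus\cl_2(B^\xi\triangle B)$ is $\tau_2$-open. It is in $u$ by (\ref{eq:U}), and Claim \ref{cl:2} applies.

(c) This follows from Lemma \ref{lem:indes}.1 and Claims \ref{cl:1} and \ref{cl:2}.

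(d) We have $\rk_1(\kappa)=\sigma$. Suppose $n<\omega$. Since $u$ contains each $A_i$ and converges to $\kappa$ in $\tau_n$, we get $\rk_m(\kappa)>\sigma_m[i]$ for all $i$ and all $1\leq m\leq n$. So $\rk_m(\kappa)\geq\sigma_m$ for these $m$. By Proposition \ref{prp:bound} and induction on $m$, it follows that $\rk_m(\kappa)=\sigma_m$ for all $m\geq1$. Suppose $n=\omega$. Then $\kappa$ is a $\tau_m$-limit for all $m$, so Proposition \ref{prp:bound} gives $\rk_m(\kappa)=\veps_0=\sigma_m$ for all $m\geq1$.

This completes the proof of Main Lemma \ref{lem:main}.
\eprf

It remains to deduce Theorem \ref{th:main}. Work in $V[G_{\veps_0+1}]$, and let $\alpha<\aleph_{\veps_0+2}$. If $\cf(\alpha)\leq\omega$, then $\rk_m(\alpha)=0$ for all $m\geq1$. Otherwise $\cf(\alpha)=\lambda_\sigma$ for some $\sigma\leq\veps_0$, and $\rk_m(\alpha)=\rk_m(\lambda_\sigma)$ for all $m\geq1$ by Proposition \ref{prp:basic}. These ranks depend only on the subsets of $\lambda_\sigma$, all of which lie in $V[G_{\sigma+1}]$ by Lemma \ref{lem:global}. By (d) we conclude that
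\[
\rk_{m+1}(\alpha)=\ell(\rk_m(\alpha))\qquad(m\geq1).
\]
\eprf

\end{document}
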